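# The Maddah-Ali–Niesen scheme is optimal for linear coded caching with many files

Claude

*Autonomous unpublished manuscript*

**Abstract.** The basic open question in coded caching is whether coding the cache contents can beat the Maddah-Ali–Niesen (MN) scheme when the library is large. The best known converse leaves a factor of 2. We close this gap whenever at least one of the two phases is linear. With $K$ users and $N\ge K(K+1)/2$ files, the MN scheme is exactly optimal at every cache size among all schemes with linear placement and arbitrary delivery. Above a cubic threshold on $N$, the same holds for arbitrary placement and linear delivery. For all $N$ and $K$, neither class saves more than one file of memory. For unrestricted schemes we reduce the large-system gap from $2$ to $\pi/2$, and prove that Shannon-type inequalities cannot close it. As an application, we determine the minimum peak power of the cache-aided Gaussian broadcast channel under linear placement, up to the ratio of the extreme channel gains.

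## 1. Model, prior work and results

### Model

The library $W=(W_1,\dots,W_N)$ consists of independent files, each uniform on $\mathbb F_q^F$. Information is measured in units of one file. A *scheme* with memory $M$ and defect $\delta$ consists of:

- caches $Z_1,\dots,Z_K$, which are functions of $W$ with $H(Z_k)\le M$;
- for each demand $d\in[N]^K$, a broadcast $X_d$ with $H(W_{d_k}\mid X_d,Z_k)\le\delta$ for every $k$.

We allow $X_d$ to be any random variable jointly distributed with $W$, such as the output of a noisy channel. The *peak rate* is $\max_d I(W;X_d)$, and the *average rate* is the mean over uniform $d$. On a noiseless link $I(W;X_d)$ is at most the message length. By Fano's inequality, vanishing error probability gives $\delta\to0$. Our lower bounds therefore apply to the usual model.

Let $R^*(M)$ be the infimum of those $R$ such that, for every $\delta>0$, some scheme has memory $M+\delta$, peak rate at most $R+\delta$ and defect $\delta$. Any $q$ and $F$ are allowed. Define $R_{\rm lp}(M)$ in the same way for *linear placement*, where each $Z_k$ is a linear function of the whole library. Define $R_{\rm ld}(M)$ for *linear delivery*, where each $X_d$ is a linear function of the whole library. In each case the other phase is unrestricted. A bar denotes the average-rate version.

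The MN scheme [1] is linear in both phases. Its rate $R_{\rm MN}(M)$ is the convex piecewise linear function through the points
$$\Big(\frac{tN}{K},\ \frac{K-t}{t+1}\Big),\qquad t=0,\dots,K,$$
extended by zero for $M\ge N$. Thus $R_{\rm MN}(\mu N)=\max\{0,\ell_1(\mu),\dots,\ell_K(\mu)\}$, where
$$\binom{t+1}2\ell_t(\mu)=\sum_{k=1}^K(t-k\mu)-\binom t2. \tag{1}$$
For fixed $\mu\in(0,1]$, this rate tends to $(1-\mu)/\mu$ as $K\to\infty$.

### Best previous results

For $N\ge K$, the MN scheme is optimal under *uncoded* placement [2,3]. Linear coded placement is known to beat uncoded placement for small libraries [5–7].

The best general approximation is due to Yu, Maddah-Ali and Avestimehr [4]. They determine $R^*$ within a factor $2.00884$, and within a factor $2$ when $N\ge K(K+1)/2$. For large $N$ their bounds are tight for $M\le N/K$ and on roughly the upper half of the memory range. This settles $K\le5$ as $N\to\infty$. With many files and users, their bounds are $(\frac12+o(1))/\mu$ as $\mu=M/N\to0$, half the MN rate.

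Sharper converses for restricted coded schemes cover special cases, such as linear schemes with $N=K=3$ [8] and row-wise placements, which have $M\le N/K$ [9].

For the Gaussian broadcast channel, Mohammadi Amiri and Gündüz [10] bound the minimum transmit power. Their converse assumes uncoded placement, and the ratio of their bounds can grow exponentially with the file rate.

### New results

**Theorem 1 (exact tradeoff).** Let $K\ge2$ and $0\le M\le N$.

(a) If $N\ge K(K+1)/2$, then $R_{\rm lp}(M)=R_{\rm MN}(M)$.

(b) If $N\ge K-1+(K^3-K)/3$, then $R_{\rm ld}(M)=R_{\rm MN}(M)$.

**Theorem 2 (all parameters).** For all $N,K,M$, each of $R_{\rm lp}(M)$, $\bar R_{\rm lp}(M)$, $R_{\rm ld}(M)$, $\bar R_{\rm ld}(M)$ lies between $R_{\rm MN}(M+1)$ and $R_{\rm MN}(M)$. The shift $1$ cannot be replaced by a smaller constant.

**Theorem 3 (unrestricted schemes).** For every $\mu\in(0,1]$,
$$\liminf_{N,K\to\infty}R^*(\mu N)\ \ge\ \frac2\pi\cdot\frac{1-\mu}{\mu}.$$

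Call $(M,R)$ *Shannon-feasible* if there is a monotone submodular function $h$ on subsets of the symbols $\{W_n,Z_k,X_d\}$ with the following properties:

- any $b$ files have value $b$, for $0\le b\le N$, and the whole set has value $N$;
- $h(Z_k)\le M$ and $h(X_d)\le R$;
- $h(X_d,Z_k,W_{d_k})=h(X_d,Z_k)$.

This is the linear programming outer bound studied by Tian [11]. No converse that uses only Shannon-type inequalities on these variables can exclude such a point.

**Theorem 4 (Shannon-type inequalities do not suffice).** For integers $A,C\to\infty$ there is $N=(\frac23+o(1))AC$ such that $(M,R)=(3A/4,\,3C/4)$ is Shannon-feasible for every $K$.

Choose $C$ large, then $K$ large, then $A$ large. The feasible rate is then $(\frac{27}{32}+o(1))R_{\rm MN}(M)$, with $N$ above both thresholds of Theorem 1.

We do not determine the exact tradeoff when both phases are nonlinear. Theorems 1 and 4 show what that would require: either a better scheme that is nonlinear in both phases, or a non-Shannon converse.

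### Method

For uncoded placement one counts how many users store each symbol. We replace this count by a chain of subspaces, whose $j$th member plays the role of the data stored by at least $j$ users. For linear delivery we instead evaluate the caches on different coordinates of a Reed–Solomon codeword of libraries.

A chain of length one gives the sequential converse of [4,12]. The use of subspace intersections as common information follows [13], and was applied to caching in [8]. Related rank arguments determine the tradeoff of linear regenerating codes with $k=d=n-1$ [14], a result recently extended to nonlinear codes [15]. In that problem each repair message depends on a single node, whereas a cache may mix all the files.

## 2. Two lemmas

Identify a subspace $L$ of linear forms on $W$ with the random variable that records their values. Files and linear caches are such subspaces.

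A function $f$ on subspaces is *submodular* if $f(A)+f(B)\ge f(A+B)+f(A\cap B)$, and *modular* if equality always holds. The function
$$u(L)=H(W\mid L)=N-\dim L/F$$
is modular. For **any** random variable $Y$, the function
$$L\mapsto I(W;Y\mid L)=I(W;Y)-H(L)+H(L\mid Y) \tag{2}$$
is nonincreasing and submodular. Indeed, $H(L)$ is modular, and $H(L\mid Y)$ is submodular because $A\cap B$ is a function of each of $A$ and $B$.

Given a chain $L_1\supseteq\dots\supseteq L_t$ and a subspace $Z$, define the chain obtained by *inserting* $Z$:
$$L_1^+=L_1+Z,\qquad L_j^+=(L_j+Z)\cap L_{j-1}\quad(j\ge2).$$
This is again a chain, since $L_j\subseteq L_j^+\subseteq L_{j-1}$.

**Lemma 5 (insertion).** If $f$ is submodular, then for every $j\le t$,
$$\sum_{i\le j}f(L_i^+)\le f(L_j+Z)+\sum_{i<j}f(L_i).$$
Equality holds if $f$ is modular.

*Proof.* Add the inequalities $f(L_i+Z)+f(L_{i-1})\ge f(L_{i-1}+Z)+f(L_i^+)$ for $i=2,\dots,j$. ∎

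**Lemma 6 (summation).** Let $S_j^k,U_j^k\ge0$ satisfy $S_j^0\le jR$, $U_j^0=j$ and $U_0^k=0$. Suppose that for $1\le j\le t$ and $1\le k\le K$,
$$S_j^{k-1}-S_j^k+\delta\ \ge\ A_j^k-U_{j-1}^{k-1}+\sigma_j^k,\qquad A_j^k\ge U_j^k. \tag{3}$$
Then
$$\binom{t+1}2R+Kt\delta\ \ge\ \sum_kA_t^k+\sum_{j,k}\sigma_j^k-\binom t2 .$$
In particular, $R\ge\ell_t(\mu)-K\delta$ provided that
$$\sum_kA_t^k+\sum_{j,k}\sigma_j^k\ \ge\ \sum_k(t-k\mu). \tag{4}$$

*Proof.* Sum (3) over $j$ and $k$, using $A_j^k\ge U_j^k$ for $j<t$. For each $j<t$, the terms $U_j$ telescope to $U_j^K-U_j^0\ge-j$. The last claim follows from (1). ∎

In Sections 3 and 4 we fix $t\in[K]$ and verify (3) and (4). We take $\mu=M/N$ for Theorem 1 and $\mu=(M+1)/N$ for Theorem 2. Maximizing over $t$ and letting $\delta\to0$ gives the lower bounds. The MN scheme gives the upper bounds.

## 3. Linear placement

Put $r(L)=I(W;X_d\mid L)$, which is submodular by (2). The chain rule and decodability give
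$$r(L)\ \ge\ r(L+Z_k)\ \ge\ H(W_{d_k}\mid L+Z_k)-\delta+r(L+Z_k+W_{d_k}). \tag{5}$$

### Theorem 2 for linear placement

Choose $d_1,\dots,d_K$ independently and uniformly, and let $R$ be the average rate. Start from $L_1^0=\dots=L_t^0=0$. Obtain the chain $L^k$ by inserting $Z_k+W_{d_k}$ into $L^{k-1}$. Set
$$S_j^k=\mathbb E\sum_{i\le j}r(L_i^k),\qquad A_j^k=U_j^k=\frac1N\,\mathbb E\sum_{i\le j}u(L_i^k),\qquad\sigma_j^k=0.$$
Then
$$
\begin{aligned}
S_j^{k-1}-S_j^k+\delta&\ge\mathbb E\,H(W_{d_k}\mid L_j^{k-1}+Z_k)\\
&\ge\tfrac1N\,\mathbb E\,u(L_j^{k-1}+Z_k)\\
&\ge\tfrac1N\,\mathbb E\,u(L_j^{k-1}+Z_k+W_{d_k})=U_j^k-U_{j-1}^{k-1}.
\end{aligned}
$$
The first line is Lemma 5 for $r$, together with (5). The second is subadditivity, since $d_k$ is independent of $L^{k-1}$. The equality is Lemma 5 for $u$. This proves (3).

By Lemma 5, each insertion lowers $\sum_{i\le t}u(L_i)$ by at most $H(Z_k,W_{d_k})\le M+1$. Hence $U_t^k\ge t-k(M+1)/N$, which proves (4). ∎

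### Proof of Theorem 1(a)

We now use distinct demands and remove each file once it is decoded. Coding across files can make the caches denser on the remaining library. We show that the same coding creates enough slack in (3) to pay for this.

Number the users in a uniformly random order. Independently, choose distinct files $d_1,\dots,d_K$ uniformly. Let $R$ be the peak rate, and put
$$n_k=N-k>0,\qquad\lambda_k=\frac1{n_kn_{k-1}}.$$
Start from the zero chain. Obtain $L^k$ by inserting $Z_k$ into the chain $(L_j^{k-1}+W_{d_k})_{j\le t}$. Each $L_j^k$ contains $W_{d_1},\dots,W_{d_k}$, and depends only on the first $k$ users and their demands.

Define
$$c(L)=\sum_{n=1}^NH(W_n\mid L)-u(L)\ \ge 0.$$
This function is submodular by (2), and $c(0)=0$. Also $c(L+W_n)\le c(L)$: both $u$ and the $n$th summand drop by $H(W_n\mid L)$, and no other summand increases.

Suppose $L$ contains $W_{d_1},\dots,W_{d_{k-1}}$ and is determined by the user order and $d_1,\dots,d_{k-1}$. Averaging over $d_k$ gives
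$$\mathbb E\,H(W_{d_k}\mid L)=\frac{\mathbb E[u(L)+c(L)]}{n_{k-1}},\qquad
\frac{\mathbb E\,u(L+W_{d_k})}{n_k}=\frac{\mathbb E\,u(L)}{n_{k-1}}-\lambda_k\,\mathbb E\,c(L). \tag{6}$$

Set
$$S_j^k=\mathbb E\sum_{i\le j}r(L_i^k),\qquad U_j^k=\frac1{n_k}\mathbb E\sum_{i\le j}u(L_i^k),\qquad C_j^k=\mathbb E\sum_{i\le j}c(L_i^k),$$
$$e_j^k=\mathbb E\,c(L_j^{k-1}+Z_k),\qquad A_j^k=U_{j-1}^{k-1}+\frac{\mathbb E\,u(L_j^{k-1}+Z_k)}{n_{k-1}},\qquad\sigma_j^k=\frac{e_j^k}{n_{k-1}}.$$
Apply Lemma 5 to $r$, $u$ and $c$ in turn. With (5), (6) and the monotonicity properties above, we obtain
$$
\begin{aligned}
S_j^{k-1}-S_j^k+\delta&\ge A_j^k-U_{j-1}^{k-1}+\sigma_j^k,\\
U_j^k&=A_j^k-\lambda_k\,(e_j^k+C_{j-1}^{k-1}),\\
C_j^k&\le e_j^k+C_{j-1}^{k-1}.
\end{aligned}
$$
The first two lines prove (3). The last two give
$$U_t^k\ge A_t^k-\lambda_kD_k,\qquad\text{where}\quad D_k=\sum_{0\le s<\min(t,k)}e_{t-s}^{k-s}. \tag{7}$$

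Next let $z_k=\mathbb E\,H(Z_k\mid L_t^{k-1})/n_{k-1}$. Then $A_t^k=U_t^{k-1}-z_k$ and $z_1\le\mu=M/N$. The users in positions $k$ and $k+1$ are exchangeable given $L^{k-1}$ and $d_k$. Since $L_t^k\supseteq L_t^{k-1}+W_{d_k}$, it follows that
$$z_{k+1}\le\frac{\mathbb E\,[\,u(L_t^{k-1}+W_{d_k})-u(L_t^{k-1}+Z_k+W_{d_k})\,]}{n_k}\le z_k+\lambda_ke_t^k, \tag{8}$$
where the second inequality uses (6) twice.

By (7), $A_t^k\ge t-\sum_{i\le k}z_i-\sum_{i<k}\lambda_iD_i$. Summing over $k$ and using (8) gives
$$\sum_kA_t^k\ \ge\ \sum_k(t-k\mu)-\sum_k\lambda_k\Big[\binom{K-k+1}2e_t^k+(K-k)D_k\Big].$$
To prove (4), it suffices to show that each $e_j^k$ has coefficient at most $1/n_{k-1}$ in the subtracted sum.

- For $j=t$, the coefficient is $\lambda_k\big[\binom{K-k+1}2+K-k\big]$. This is at most $\lambda_kn_k=1/n_{k-1}$, because $N\ge K+\binom K2$.
- For $j<t$, the term occurs only in $D_i$ with $i=k+t-j$, and only if $i\le K$. Its coefficient is then $\lambda_i(K-i)$. Since $N\ge K(K+1)/2\ge2K-1$, we have $n_in_{i-1}\ge N(N-2i+1)\ge N(K-i)$. So the coefficient is at most $1/N$. ∎

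## 4. Linear delivery

Now the caches are arbitrary functions. Run $m$ independent copies of the scheme and identify $\mathbb F_q^m$ with $\mathbb F_Q$, where $Q=q^m\ge K+t$. The normalized memory, rates and defect are unchanged, and each $X_d$ becomes $\mathbb F_Q$-linear.

Let $P$ be a polynomial of degree less than $t$ whose coefficients are independent uniform libraries. Choose distinct points $a_1,\dots,a_K,b_1,\dots,b_t\in\mathbb F_Q$ uniformly, and put
$$B_j=(P(b_1),\dots,P(b_{t-j})).$$
Any $t$ evaluations of $P$ are independent uniform libraries. We regard $W_n$, $Z_k$ and $X_d$ as maps on libraries. All entropies below are conditioned on, and averaged over, the random points, demands and user order.

By linearity, $X_d\circ P$ is a polynomial of degree less than $t$. Given $B_j$, it is determined by $j$ further values. Hence
$$H(X_d\circ P\mid B_j)\le j\,\mathbb E_d H(X_d). \tag{9}$$
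This is the only use of linearity.

### Theorem 2 for linear delivery

Choose independent uniform demands, and let $R$ be the average rate. Put $T_k=\big(Z_i(P(a_i)),\,W_{d_i}(P(a_i))\big)_{i\le k}$ and
$$S_j^k=H(X_d\circ P\mid T_k,B_j),\qquad A_j^k=U_j^k=\tfrac1N H(P\mid T_k,B_j),\qquad \sigma_j^k=0.$$
The initial conditions of Lemma 6 hold by (9). Applying user $k$'s decoding condition to the library $P(a_k)$ gives
$$
\begin{aligned}
S_j^{k-1}-S_j^k+\delta&\ge H\big(W_{d_k}(P(a_k))\mid T_{k-1},B_j,Z_k(P(a_k))\big)\\
&\ge\tfrac1NH(P(a_k)\mid T_k,B_j)\\
&=U_j^k-\tfrac1NH(P\mid T_{k-1},B_j,P(a_k))=U_j^k-U_{j-1}^{k-1}.
\end{aligned}
$$
The second line follows by averaging over $d_k$ and then adding conditioning. The last equality exchanges $a_k$ with $b_{t-j+1}$. This proves (3). Finally, $H(T_k)\le k(M+1)$ gives $U_t^k\ge t-k(M+1)/N$, which proves (4). ∎

### Proof of Theorem 1(b)

Use a random user order and distinct random demands, as in part (a). Now put
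$$T_k=(Z_i(P(a_i)))_{i\le k},\qquad E_m=(W_{d_i}\circ P)_{i\le m},\qquad g_j(k,m)=\frac{H(P\mid T_k,E_m,B_j)}{N-m}.$$
The variables $T_k$ and $B_j$ do not depend on the demands. By subadditivity, revealing the next random file therefore removes on average at least a $1/(N-m)$ fraction of the remaining entropy. So $g_j(k,m)$ is nonincreasing in $m$.

Set
$$S_j^k=H(X_d\circ P\mid T_k,E_k,B_j),\qquad U_j^k=g_j(k,k),\qquad A_j^k=g_j(k,k-1)\ge U_j^k.$$
As in the preceding proof,
$$
\begin{aligned}
S_j^{k-1}-S_j^k+\delta&\ge H\big(W_{d_k}(P(a_k))\mid T_k,E_{k-1},B_j\big)\\
&\ge\frac{H(P(a_k)\mid T_k,E_{k-1},B_j)}{N-k+1}=A_j^k-U_{j-1}^{k-1}.
\end{aligned} \tag{10}
$$

Let $M_0\le M$ be the mean of $H(Z_k)$ over users. Let $\iota$ be the mean of $I(Z_k;W_n)$ over users and files. Since the files are independent, $e=M_0/N-\iota\ge0$. For $k=1$, the second inequality in (10) reads $1-\iota\ge1-M_0/N$, and so has slack $e$. Thus (3) holds with $\sigma_j^1=e$ and all other $\sigma_j^k=0$.

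Independence also shows that a cache has mean entropy at most $M_0-(k-1)\iota$ given $k-1$ random files. Hence
$$A_t^k\ge t-k\,\frac{M_0-(k-1)\iota}{N-k+1}=t-\frac{kM_0}N-\frac{k(k-1)}{N-k+1}\,e.$$
By the assumption on $N$,
$$\sum_{k=1}^K\frac{k(k-1)}{N-k+1}\le\frac{K^3-K}{3(N-K+1)}\le1 .$$
Since $\sum_{j,k}\sigma_j^k=te\ge e$, (4) follows. ∎

### The shift in Theorem 2 is sharp

On the $t$th segment of the MN curve, $M(1+R_{\rm MN}(M))$ is a positive multiple of $\tau(2t-\tau)$, where $\tau=KM/N\le t$. It is therefore nondecreasing in $M$. Comparing with $M=N$ gives $R_{\rm MN}(M)\le N/M-1$ on $(0,N]$, for any number of users.

Take an MN scheme with memory $N/(M+1)$ and one virtual user for each $d\in[N]^K$. Its rate is at most $M$. Real user $k$ stores the virtual broadcast for which each virtual user $d$ requests file $d_k$. On demand $d$, the server sends the cache of virtual user $d$. Every real user can then decode. (Similar memory–rate points appear in demand-private caching [16].)

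This linear scheme has memory at most $M$ and rate $N/(M+1)$ for every $K$. Fix $M>0$ and $0\le s<1$. For large $N$,
$$\lim_{K\to\infty}R_{\rm MN}(M+s)=\frac N{M+s}-1>\frac N{M+1}.$$
This completes the proof of Theorem 2. ∎

## 5. Unrestricted schemes: proof of Theorem 3

Consider a sequence of schemes with $N,K\to\infty$, $M/N\to\mu$, $\delta\to0$, and peak rates tending to $R<\infty$. By discarding users, assume $K\le N^{1/5}$. Fix an integer $n\ge1$.

We construct a limiting entropy profile that satisfies a bulk form of the submodularity step used in [17]. We then evaluate this profile along a random walk.

### Step 1: an averaged profile

Put $s_0=\lfloor\sqrt N\rfloor$, $\theta=K^{-1/2}$, $B=\lceil N/n\rceil$ and $\Delta=\lceil N^{3/4}\rceil$. Make the following random choices, independently of $W$.

- Order the files uniformly. Choose $s$ uniformly in $\{s_0,\dots,2s_0-1\}$, and call the first $s$ files the *pool*.
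- Choose users $J_1,J_2,\dots$ independently and uniformly.
- Given the pool, choose demands $D_1,D_2,\dots$ independently from a law $\nu$. Under $\nu$ the coordinates are independent. Each is uniform on the pool with probability $1-\theta$, and uniform on $[N]$ otherwise.

Broadcasts are sampled conditionally independently given $W$. Let $T(a,c,b)$ consist of $X_{D_1},\dots,X_{D_a}$, the caches $Z_{J_1},\dots,Z_{J_c}$, and the first $\min(s+b,N)$ files. Let $G(a,c,b)$ be $H(W\mid T(a,c,b))$, computed for fixed choices and then averaged. Put
$$x(a,c,b)=G(a,c,b)-G(a+1,c,b),\qquad p(a,c,b)=G(a,c,b)-G(a,c,b+1).$$
These measure the information in one more broadcast and in one more file. By exchangeability and submodularity, both are nonincreasing in each argument, and $G$ is convex in $a$ and in $c$.

**Lemma 7.** Uniformly for $a=O(N)$ and $b\le(n-1)B$,
$$x(a,c,b)\ge p(a,c+1,b)+x(a+\Delta,c+1,b)-o(1).$$

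*Proof.* Write $T=T(a,c,b)$ and $J=J_{c+1}$. Call the files outside the first $s+b$ *new*. For large $N$ they form a fraction $\eta\ge1/(2n)$ of the library. Choose a new file $v$ uniformly. Obtain $D'$ from a fresh sample of $\nu$ by replacing coordinate $J$ with $v$.

Given the choices that define $T$, the law of $D'$ has density
$$\frac{\#\{j:d_j\text{ is new}\}}{K\theta\eta}$$
with respect to $\nu$. This density has mean $1$ and variance at most $1/(K\theta\eta)=o(1)$. The information in one broadcast is bounded, so an $o(1)$ change in total variation changes its mean by $o(1)$. As in (5), we obtain
$$x(a,c,b)\ge\mathbb E\,I(W;X_{D'}\mid T)-o(1)\ge p(a,c+1,b)+\mathbb E\,I(W;X_{D'}\mid T,Z_J,W_v)-o(1). \tag{11}$$

Now move $v$ to position $s+1$ and add it to the pool. The new ordering is still uniform. The demand law $\nu'$ for the enlarged pool satisfies
$$\nu'\ge\Big(\frac s{s+1}\Big)^K\nu\ge(1-K/s_0)\,\nu.$$
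So a list of $a+\Delta$ independent samples from $\nu'$ can be coupled to contain $D_1,\dots,D_a$. By Markov's inequality, the coupling fails with probability at most $(a+\Delta)K/(s_0\Delta)=o(1)$.

Let $T'$ consist of the broadcasts for this longer list, the $c+1$ caches, and the first $s+1+b$ files in the new order. Since $X_{D'}$ is conditionally independent of these given $W$, the last expectation in (11) is at least $\mathbb E\,I(W;X_{D'}\mid T')-o(1)$.

Condition on the enlarged pool as a set, the set of revealed files, the longer demand list and the users. Then $v$ is uniform on the enlarged pool. Hence the conditional law of $D'$ is within $\theta+K/s_0=o(1)$ of $\nu'$ in total variation. Finally, the laws of $s+1$ and $s$ differ by $1/s_0$ in total variation. Therefore
$$\mathbb E\,I(W;X_{D'}\mid T')=x(a+\Delta,c+1,b)+o(1).\qquad∎$$

Pass to a subsequence along which
$$g(i,c,m)=\lim G(iB,c,mB)/N$$
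exists for all nonnegative integers $i,c,m$. Then $0\le g\le1$, the function $g$ is convex in $i$ and in $c$, and
$$g(0,0,m)=(1-m/n)^+,\qquad g(1,0,0)\ge1-R/n,\qquad g(0,1,0)\ge1-\mu. \tag{12}$$

For $m<n$, sum Lemma 7 over $iB\le a<(i+1)B$ with $b=mB$. The shift by $\Delta$ changes the sum by $o(N)$. By monotonicity, the terms $p$ sum to at least
$$\sum_{y=0}^{B-1}p((i+1)B,c+1,mB+y)=G((i+1)B,c+1,mB)-G((i+1)B,c+1,(m+1)B).$$
Dividing by $N$ and taking the limit gives
$$g(i+1,c,m)+g(i,c+1,m)\le g(i,c,m)+g(i+1,c+1,m+1). \tag{13}$$
This also holds for $m\ge n$, where every term is zero.

### Step 2: a random walk

Define
$$\phi(2i,m)=g(i,i,m),\qquad\phi(2i+1,m)=\tfrac12\big[g(i+1,i,m)+g(i,i+1,m)\big].$$
By (13) and convexity, respectively,
$$
\begin{aligned}
2\phi(y,m)&\le\phi(y-1,m)+\phi(y+1,m+1)&&(y\text{ odd}),\\
2\phi(y,m)&\le\phi(y-1,m)+\phi(y+1,m)&&(y>0\text{ even}).
\end{aligned}
$$

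Run a simple symmetric random walk from $y=1$ until it reaches $0$. Let $m$ count the upward steps taken from odd positions, and let $Y$ be its final value. Then $\phi(y,m)$ is a bounded submartingale, so $\phi(1,0)\le\mathbb E(1-Y/n)^+$. By (12),
$$R+n\mu\ \ge\ b_n:=2\,\mathbb E\min(Y,n). \tag{14}$$

Let $\alpha(z)=\mathbb Ez^Y$, and let $\beta(z)$ be the corresponding generating function for a passage from $2$ to $1$. Conditioning on the first step gives $2\alpha=1+z\alpha\beta$ and $2\beta=1+\alpha\beta$. Thus $\alpha=\frac14\big(5-z-\sqrt{(1-z)(9-z)}\big)$, and
$$\sum_{n\ge1}b_nz^{n-1}=\frac{2(1-\alpha)}{(1-z)^2}=\frac{\sqrt{9-z}}{2(1-z)^{3/2}}-\frac1{2(1-z)}.$$
In particular, $b_1=1$ and $b_2=5/3$.

The coefficients $w_m$ of $(1-z)^{-3/2}$ satisfy $w_m/w_{m-1}=(2m+1)/(2m)$. Hence they increase, and $w_{n-1}^2/(n-\frac14)$ decreases to its limit $4/\pi$. All nonconstant coefficients of $\sqrt{9-z}$ are negative, and its value at $z=1$ is $\sqrt8$. With $\kappa=2/\pi$, it follows that
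$$b_n\ge\sqrt2\,w_{n-1}-\tfrac12\ge2\sqrt{\kappa(n-\tfrac14)}-\tfrac12 .$$

### Step 3: choosing $n$

Suppose $\mu\le0.48$. Choose $\xi=n-\frac14$ within $\frac12$ of $\xi_0=\kappa/\mu^2$. Both numbers exceed $2$, so $(\sqrt\xi-\sqrt{\xi_0})^2\le1/32$. By (14),
$$R\ge\frac\kappa\mu-\mu(\sqrt\xi-\sqrt{\xi_0})^2-\frac\mu4-\frac12\ \ge\ \frac\kappa\mu-0.635\ >\ \kappa\,\frac{1-\mu}\mu .$$

For $0.48\le\mu\le\kappa$, use $R\ge\frac53-2\mu$. This line exceeds the convex function $\kappa(1-\mu)/\mu$ at both endpoints, and hence throughout the interval. For $\mu\ge\kappa$, use $R\ge1-\mu$. ∎

## 6. Proof of Theorem 4

For $0\le a\le A$ and $0\le c\le C$, put
$$\omega(a,c)=1-\tfrac12\max\Big(\frac aA,\frac cC\Big),\qquad f(a,c)=1-\tfrac12\Big(\frac aA+\frac cC\Big),$$
$$\Phi(a,c)=\sum_{a<i\le A}\ \sum_{c<j\le C}\omega(i,j)-\epsilon .$$
Choose $\epsilon\in[0,1)$ so that $N=\Phi(0,0)$ is an integer. Then $N=(\frac23+o(1))AC$ and $\omega\ge f\ge0$.

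Let $S$ be a set of symbols containing $a$ broadcasts and $c$ caches. Let $m(S)$ count the files that either belong to $S$ or equal $W_{d_k}$ for some $X_d,Z_k\in S$. Define
$$\psi(a,c,m)=\Phi(a,c)-mf(a,c).$$
Put $u(S)=\psi(a,c,m(S))^+$ if $a<A$ and $c<C$, and $u(S)=0$ otherwise. We show that $h=N-u$ has the required properties.

The file and decoding constraints are immediate. Also $h(X_d)\le\sum_{j=1}^C\omega(1,j)\le3C/4$, and similarly $h(Z_k)\le3A/4$.

*Monotonicity.* The row sums defining $\Phi$ are nonincreasing, and $f(a,c)\ge(A-a)/(2A)$. With $\gamma=1-1/(A-a)$, these facts give
$$\Phi(a+1,c)\le\gamma\,\Phi(a,c),\qquad f(a+1,c)\ge\gamma f(a,c).$$
So $\psi(a+1,c,m)\le\gamma\,\psi(a,c,m)$. The same argument applies to $c$, and $\psi$ is nonincreasing in $m$. Hence $u$ is nonincreasing in $S$.

*Submodularity.* For distinct symbols $x,y\notin S$ we need
$$u(S)+u(Sxy)\ge u(Sx)+u(Sy).$$
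If either term on the right is zero, this follows from monotonicity. Otherwise all four sets have $a\le A$ and $c\le C$, and it suffices to prove the inequality for $\psi$.

Let $\chi=1$ if one of $x,y$ is a broadcast and the other is a cache, and let $\chi=0$ otherwise. Write $m(Sx)=m(S)+s$ and $m(Sy)=m(S)+s'$. Then $m(Sxy)\le m(S)+s+s'+\chi$.

Since $f$ is affine, nonnegative and nonincreasing, the terms $-mf$ contribute at least $-\chi f(Sxy)$ to the difference of the two sides. If $\chi=0$, the terms $\Phi$ contribute a nonnegative amount, because row and column sums are nonincreasing. If $\chi=1$, they contribute $\omega(a+1,c+1)\ge f(Sxy)$. ∎

## 7. The Gaussian broadcast channel

In the model of [10], user $k$ receives $Y_k=h_kX$ plus unit-variance Gaussian noise, where $0<h_1^2\le\dots\le h_K^2$. Each file has rate $\rho$ bits per channel use.

**Corollary 8.** Let $K\ge2$ and $N\ge K(K+1)/2$. With linear placement and arbitrary joint cache–channel coding, the minimum peak power $\hat P$ satisfies
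$$\frac{2^{2\rho R_{\rm MN}(M)}-1}{h_K^2}\ \le\ \hat P\ \le\ \frac{2^{2\rho R_{\rm MN}(M)}-1}{h_1^2}.$$
For all $N$ and $K$, the minimum peak and average powers satisfy these bounds with $M+1$ in place of $M$ on the left.

*Proof.* For the upper bound, send the MN broadcast as a common message that user 1 can decode.

For the lower bound, take $X_d=Y_K^n$, where $n$ is the blocklength. Every user's output can be simulated from it, so Fano's inequality gives a scheme with $\delta\to0$. If demand $d$ uses power $P(d)$, then in file units
$$I(W;X_d)\le\frac{\log_2(1+h_K^2P(d))}{2\rho}+o(1).$$
Apply Theorem 1(a), or Theorem 2 together with Jensen's inequality. ∎

The ratio of the two peak-power bounds is $h_K^2/h_1^2$, whatever the file rate and cache size. For equal gains the peak power–memory tradeoff under linear placement is therefore determined exactly, and separate cache and channel coding attains it.
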